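\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{On the Emergent Sphere in Center-Broken, Weakly Coupled $\mathcal{N}=1$ SYM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
$SU(N)$ super-Yang-Mills theory on $\R^3\times S^1_L$ is semiclassically calculable at small $L$, and a small gluino mass $m$ drives it into a phase with broken center symmetry. At large $N$ the dual photons of this phase have been described as a scalar field in a singular, conformally flat $4$d space. That description omits a four-derivative term which is never small for the excited modes. In this paper we keep all terms of the leading semiclassical Lagrangian and solve for the spectrum at finite $N$. Up to corrections exponentially small in $N$, which we bound explicitly, supersymmetry is restored in the broken phase. The dual photons, holonomy scalars and gluinos form multiplets of mass $(8\pi^2/g^2N)\,m\,l(l+1)$, $l=1,\dots,N-1$. The mass operator is the Laplacian of the fuzzy sphere, and the large $N$ limit is a $z=2$ Lifshitz theory of axisymmetric fields on a smooth round $S^2$. The restored supersymmetry also fixes the tensions of confining strings. The string of the $k$-th fundamental weight has the Casimir tension $k(N-k)\,m\,m_W$, where $m_W=2\pi/NL$, and no string is lighter than the one with $k=1$.
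}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

When the number of colors is large, the color index of a gauge theory can behave like a coordinate of space. This happens in Eguchi-Kawai reduction~\cite{EK} and in deconstruction~\cite{ACG}. It also happens in the Higgs vacua of $\mathcal N=1^*$ theory, where classical adjoint scalars build a two-sphere~\cite{AD}. It is harder to find calculable examples in which the new space is generated by non-perturbative dynamics.

One such example is $\mathcal N=1$ super-Yang-Mills (SYM) theory on $\R^3\times S^1_L$ with periodic fermions. If $m_W=2\pi/NL$ is much larger than the strong scale $\Lambda$, the holonomy breaks $SU(N)$ to $U(1)^{N-1}$, and monopole-instantons and bions control the infrared physics~\cite{DHK,Unsal}. In the abelian large $N$ limit, where $m_W/\Lambda$ is held fixed~\cite{UY}, Cherman and Poppitz showed that the light fields propagate on an emergent flat circle~\cite{CP}. Their theory has Lifshitz exponent $z=2$, and translations along the circle are generated by center symmetry. This emergent dimension has recently been used to compute domain wall tensions in center-stabilized theories~\cite{Bilisco}.

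A gluino mass $m$ breaks supersymmetry, and beyond a critical value center symmetry breaks spontaneously~\cite{PSU1,PSU2,APT}. The control parameter is
\be
 \tilde c=N^2c_m,\qquad c_m=\frac{4m\,m_W^2}{3\Lambda^3}.
\ee
The transition was treated analytically at large $N$ in Appendix B of Ref.~\cite{Chen} and by Zhang and Dhumuntarao~\cite{ZD}. The latter located it at $\tilde c=24$ and asked what becomes of the emergent dimension on the other side. They found that the circle opens into an interval $0<y<1$, on which the monopole amplitudes have the profile $g(y)=\frac{\tilde c}{2}y(1-y)$. After discarding a term with four $y$-derivatives, they rewrote the dual photon action as that of a minimally coupled scalar in a conformally flat $4$d metric, with curvature singularities at both ends. The spectrum was left as an open problem.

Here we solve the same effective theory without this truncation, for all of its light fields, at finite $N$ and any $\theta$. The small parameter is the amplitude of one of the $N$ monopoles,
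\be
 \eps=\frac{e^{i\theta}}{[(N-1)!]^2}\left(\frac{2}{c_m}\right)^N,\qquad
 |\eps|\le\frac{N}{2\pi}\left(\frac{2e^2}{\tilde c}\right)^N,
 \label{eq:eps}
\ee
where the bound follows from $N!\ge\sqrt{2\pi N}(N/e)^N$. It is exponentially small in $N$ throughout $\tilde c\ge24$, and $|\eps|\le1/200$ there for all $N\ge13$. We will show that, up to terms proportional to $\eps$, the effective theory is an exactly supersymmetric Wess-Zumino model. Whenever $|\eps|\le 1/200$, the dual photons, holonomy scalars and gluinos have masses
\be
 M_l=M\,l(l+1)\,(1+\delta),\qquad M\equiv\frac{8\pi^2}{g^2N}\,m,\qquad |\delta|\le45|\eps|,
 \label{eq:main}
\ee
with two real scalars and one gluino at each $l=1,\dots,N-1$. Only $\delta$ differs between the members of a level. At large $N$ the bosonic action becomes
\be
 S=\int_{\R^3}d^3x\int_{S^2}d\Omega\,\Big(|\partial_\mu\Phi|^2+M^2|\nabla^2_{S^2}\Phi|^2\Big),
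 \label{eq:sphere}
\ee
where $\Phi$ is an axisymmetric complex field on the round unit sphere. The ends of the interval are the two poles, and nothing is singular there. The term dropped in Ref.~\cite{ZD} turns out to be $(l-1)(l+2)/2$ times the term that was kept, for every $m$. Thus Eq.~\eqref{eq:sphere} replaces the $4$d metric found there.

The supersymmetric form of the theory also gives access to nonlinear solutions. At $\eps=0$ we will prove that the string sourced by a quark of dominant weight $\nu$ has tension
\be
 T(\nu)=2m\,m_W\,\rho\cdot\nu,\qquad\text{in particular}\qquad T(\omega_k)=k(N-k)\,m\,m_W,
 \label{eq:casimir}
\ee
where $\rho$ is the Weyl vector and $\omega_k$ are the fundamental weights. We also prove that every nonzero weight has $T\ge T(\omega_1)$, and we bound the effect of $\eps$ on both statements. By contrast, the $k$-dependence in the center-symmetric phase is known to be almost flat in SYM~\cite{BPW} and close to the square root of the Casimir in deformed Yang-Mills theory~\cite{PS}.

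Several of our tools are classical. The coefficients $j(N-j)$ and the eigenvalues $l(l+1)$ are those of the principal $SU(2)$ subgroup~\cite{Kostant}, familiar from spherically symmetric monopoles~\cite{WB} and from the fuzzy sphere~\cite{Hoppe,Madore}. A soft term that acts at leading order as a linear superpotential appears in softly broken $\mathcal N=2$ theories~\cite{HSZ}. BPS confining strings in $3$d abelian theories were discussed in Ref.~\cite{Strassler}, and the counting of solitons by vanishing cycles is due to Refs.~\cite{CV,HIV}.

\section{Mass-deformed SYM in the center-broken phase}

We regard the holonomy fluctuation $b$ and the dual photon $\sigma$ as traceless $N$-vectors. The roots are $\alpha_j=e_j-e_{j+1}$, $j=1,\dots,N$, with indices taken mod $N$. For $j,k<N$ we have $\omega_k\cdot\alpha_j=\delta_{kj}$ and $\rho\cdot\alpha_j=1$, while $\rho\cdot\alpha_N=1-N$. The dual photon is periodic, $\sigma\sim\sigma+2\pi\omega_k$. Define the monopole amplitudes
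\be
 z_j=\exp\left(-\alpha_j\cdot b+i\alpha_j\cdot\sigma+i\theta/N\right),\qquad \prod_{j=1}^Nz_j=e^{i\theta}.
\ee
At leading order in the coupling, the bosonic Lagrangian given in Eqs.~(2.7) and (2.10)--(2.13) of Ref.~\cite{PSU2} is
\be
 \mathcal L=\kappa\left[(\partial_\mu b)^2+(\partial_\mu\sigma)^2\right]
 +V_{\rm b}\Bigg[\frac12\Big|\sum_{j=1}^N\alpha_jz_j\Big|^2-c_m\sum_{j=1}^N\re z_j\Bigg],
 \label{eq:L}
\ee
with
\be
 \kappa=\frac{m_W}{4\pi S_0},\qquad V_{\rm b}=\frac{9S_0\Lambda^6}{8\pi m_W^3},\qquad S_0=\frac{8\pi^2}{g^2N}=3\ln\frac{m_W}{\Lambda}.
\ee
The first term of the potential is due to bions and the second to monopole-instantons. The monopole zero modes also generate a gluino bilinear. It is the one dictated by the superpotential of the $m=0$ theory, which is proportional to $\sum_jz_j$~\cite{DHK}. We note for later use that, with $M=S_0m$,
\be
 \frac{V_{\rm b}c_m^2}{8}=\kappa M^2,\qquad 2\kappa M=\frac{m\,m_W}{2\pi}.
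 \label{eq:units}
\ee

This is the effective theory studied in Ref.~\cite{ZD}, and all our results refer to it. It omits terms of higher order in $1/S_0$: the one-loop potential, the one-loop correction to the kinetic terms, and a factor $1+\alpha_j\cdot b/S_0$ in the monopole potential. The bare gluino mass $m=M/S_0$ is of the same kind when compared with Eq.~\eqref{eq:main}, and we drop it from the fermion mass matrix. Some of these corrections are enhanced by $\ln N$ or $\ln\tilde c$, so we assume that $S_0$ is large compared to both.\footnote{For the one exponentially suppressed monopole, $\alpha_N\cdot b$ is of order $N$. The omitted terms can therefore change the prefactor of the effects proportional to $\eps$. Our explicit constants are those of Eq.~\eqref{eq:L}.}

\subsection{Restoration of supersymmetry}

The broken phase has $N$ vacua related by the center, and in each of them one amplitude is tiny. We choose this to be the Kaluza-Klein (KK) monopole $z_N$. Let $p_j=j(N-j)$. Since $p_j-p_{j-1}=N+1-2j$, we have $\sum_{j<N}p_j\alpha_j=2\rho$. Introduce a complex traceless vector $X$ through
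\be
 z_j=\frac{c_m}{2}\,p_j\,e^{\alpha_j\cdot X}\quad(j<N),\qquad z_N=\frac{c_m}{2}\,w,\qquad w=\eps\,e^{\alpha_N\cdot X}.
\ee
The value of $\eps$ in Eq.~\eqref{eq:eps} follows from $\prod_j z_j=e^{i\theta}$. The field $X$ differs from $-b+i\sigma$ by a constant, so the kinetic term is $\kappa|\partial_\mu X|^2$. At $X=0$ the amplitudes $z_{j<N}$ reproduce the profile $g(j/N)$ of Ref.~\cite{ZD}.

The key observation is that the monopole potential is almost the cross term of a square. Indeed,
\be
 \rho\cdot\sum_{j=1}^N\alpha_jz_j=\sum_{j=1}^Nz_j-Nz_N ,
\ee
so the bracket in the potential of Eq.~\eqref{eq:L} equals
\be
 \frac12\Big|\sum_{j=1}^N\alpha_jz_j-c_m\rho\Big|^2-Nc_m\re z_N-\frac12c_m^2\rho^2 .
\ee
Using Eq.~\eqref{eq:units} and dropping the constant, we obtain without any approximation
\be
 \mathcal L=\kappa\left(|\partial_\mu X|^2+M^2\,\U\right),\qquad \U=|F+w\alpha_N|^2-4N\re w,
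 \label{eq:exact}
\ee
where
\be
 F=\frac{\partial W}{\partial X}=\sum_{j<N}\alpha_jp_j\left(e^{\alpha_j\cdot X}-1\right),\qquad
 W=\sum_{j<N}p_j\left(e^{\alpha_j\cdot X}-\alpha_j\cdot X\right).
 \label{eq:W}
\ee
The function $W$ is multivalued, as in Ref.~\cite{HV}, but its derivatives are single-valued.

The linear term in $W$ does not contribute to second derivatives. The gluino mass matrix is therefore $M\,\partial^2(W+w)$, with the normalization fixed by supersymmetry of the bion and monopole vertices at $m=0$. It follows that at $\eps=0$ the whole effective theory, including its interactions, is a $3$d $\mathcal N=2$ Wess-Zumino model with superpotential proportional to $W$. It has a supersymmetric vacuum at $X=0$. The only term that breaks supersymmetry in Eq.~\eqref{eq:exact} is $-4N\re w$.

This has no analogue below the transition. There $|z_N|=1$, and near the transition the lightest dual photon and holonomy masses are split by a factor of order one~\cite{PSU2,AP}.

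\subsection{Mass spectrum at finite $N$}

We first set $\eps=0$. Near $X=0$ we have $F=\Delta X+O(X^2)$, where
\be
 \Delta=\sum_{j<N}p_j\,\alpha_j\alpha_j^T .
\ee
The mass-squared matrix of both $b$ and $\sigma$ is $M^2\Delta^2$, and the gluino mass matrix is $M\Delta$.

To diagonalize $\Delta$, view $X$ as a diagonal $N\times N$ matrix and introduce the $SU(2)$ generators of spin $(N-1)/2$,
\be
 J_3=\operatorname{diag}\rho,\qquad J_+=\sum_{j<N}\sqrt{p_j}\,E_{j,j+1},\qquad J_-=J_+^\dagger .
\ee
In terms of them the full superpotential is
\be
 W=\tr\left(e^XJ_+e^{-X}J_--2J_3X\right).
\ee
One finds $[J_-,X]=\sum_j\sqrt{p_j}\,(\alpha_j\cdot X)E_{j+1,j}$, and hence $[J_+,[J_-,X]]=\Delta X$. Because $[J_3,X]=0$, this can be written as
\be
 \Delta X=\sum_{a=1}^3[J_a,[J_a,X]].
 \label{eq:fuzzy}
\ee
The right side is the Laplacian of the fuzzy sphere. Traceless matrices decompose under $SU(2)$ into spins $l=1,\dots,N-1$, each occurring once. The diagonal matrices are those that commute with $J_3$, and each multiplet contains exactly one of them. Hence $\Delta$ has orthonormal eigenvectors $v_l$ with
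\be
 \Delta v_l=l(l+1)\,v_l,\qquad l=1,\dots,N-1 .
\ee
This proves Eq.~\eqref{eq:main} at $\eps=0$, for every $N$.

\subsection{Corrections from the Kaluza-Klein monopole}
\label{sec:KK}

We now assume $|\eps|\le1/200$ and derive the error bound in Eq.~\eqref{eq:main}. It is convenient to use $F$ itself as the coordinate. It determines $X$, up to periodicity, through
\be
 u_j\equiv e^{\alpha_j\cdot X}-1=\frac{\omega_j\cdot F}{p_j},\qquad w=\eps\prod_{j<N}\frac1{1+u_j}.
\ee
Since $\omega_j^2=p_j/N$, we have $|u_j|\le|F|/\sqrt{Np_j}$. Convexity of $[t(N-t)]^{-1/2}$ gives
\be
 \sum_{j<N}p_j^{-1/2}\le\int_0^N\frac{dt}{\sqrt{t(N-t)}}=\pi .
\ee
Consider the ball $\mathcal B=\{|F|\le\sqrt N/20\}$, on which $|u_j|\le1/20$ and $\sum_j|u_j|\le\pi/20$. Let a prime denote the derivative along any straight line in $F$-space traversed at unit speed, and put $r_j=u_j'/(1+u_j)$. Then
\be
 w'=-w\sum_jr_j,\qquad w''=w\Big[\Big(\sum_jr_j\Big)^2+\sum_jr_j^2\Big],\qquad \sum_j|r_j|\le\frac{20\pi}{19\sqrt N}.
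\ee
Together with $|w|\le|\eps|e^{\pi/19}$, these give on $\mathcal B$
\be
 |w|\le1.2\,|\eps|,\qquad |w'|\le\frac{4|\eps|}{\sqrt N},\qquad |w''|\le\frac{26|\eps|}{N}.
 \label{eq:wbounds}
\ee
Write $\U=|F|^2+R$, where
\be
 R=2\re\left(w\,\alpha_N\cdot\bar F\right)+2|w|^2-4N\re w .
 \label{eq:R}
\ee
For all $N\ge2$, Eq.~\eqref{eq:wbounds} implies
\begin{align}
 |R'|&\le2\sqrt2\left(|w|+|F||w'|\right)+4|w||w'|+4N|w'|\le19\sqrt N\,|\eps|,\\
 |R''|&\le2\sqrt2\left(2|w'|+|F||w''|\right)+4\left(|w'|^2+|w||w''|\right)+4N|w''|\le124\,|\eps|.
 \label{eq:Rpp}
\end{align}
Thus $\U$ is strictly convex on $\mathcal B$. On the boundary its outward derivative is at least $\sqrt N/10-19\sqrt N|\eps|>0$. So $\U$ has exactly one stationary point $F_*$ in $\mathcal B$. It is a strict minimum, and it obeys
\be
 |F_*|\le9.5\sqrt N\,|\eps|,\qquad |u_j^*|\le9.5\,|\eps| .
 \label{eq:star}
\ee
This is the center-broken vacuum. That it is the true ground state beyond the transition is the conclusion of Refs.~\cite{Chen,ZD}. We neither rederive nor need this, and our results also hold when the vacuum is metastable.

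At the minimum, $\delta F=K\,\delta X$ with $K=\sum_{j<N}p_j(1+u_j^*)\alpha_j\alpha_j^T$. By Eq.~\eqref{eq:Rpp}, the quadratic part of $\U$ lies between $(1\mp62|\eps|)\,|K\delta X|^2$. The gluino mass matrix is $MK_f$, where $K_f=K+w_*\alpha_N\alpha_N^T$. We therefore need the singular values of $K$ and $K_f$.

Suppose that a complex symmetric matrix $A$ satisfies
\be
 |X^T(A-\Delta)X|\le\gamma\,X^\dagger\Delta X\quad\text{for all }X,
 \label{eq:formbound}
\ee
with $\gamma<1$. By the Takagi factorization, the real quadratic form $\re X^TAX$ has eigenvalues $\pm s_l$, where $s_1\le\dots\le s_{N-1}$ are the singular values of $A$. Writing $X=\xi+i\zeta$, this form lies between $(1-\gamma)\xi^T\Delta\xi-(1+\gamma)\zeta^T\Delta\zeta$ and $(1+\gamma)\xi^T\Delta\xi-(1-\gamma)\zeta^T\Delta\zeta$. The min-max principle then gives
\be
 1-\gamma\le\frac{s_l}{l(l+1)}\le1+\gamma .
\ee
For $A=K$, Eq.~\eqref{eq:formbound} holds with $\gamma=9.5|\eps|$. For $A=K_f$ it holds with $\gamma=11|\eps|$, because $p_j\ge N-1$ and
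\be
 |\alpha_N\cdot X|^2=\Big|\sum_{j<N}\alpha_j\cdot X\Big|^2\le\Big(\sum_{j<N}\frac1{p_j}\Big)X^\dagger\Delta X\le X^\dagger\Delta X .
\ee
The gluino masses thus equal $Ml(l+1)$ within a relative error $11|\eps|$. For the two scalars at level $l$, the ratio to $Ml(l+1)$ lies between $(1\mp62|\eps|)^{1/2}(1\mp9.5|\eps|)$, and both values are within $45|\eps|$ of one. This establishes Eq.~\eqref{eq:main}, uniformly in $N$, $l$ and $\theta$.

As a check, take $N=2$ and $\theta=0$. The bracket in Eq.~\eqref{eq:L} is then $2\cosh2a-2\cos2s-2c_m\cosh a\cos s$, with $z_1=e^{a+is}$. Its minimum is at $s=0$, $\cosh a=c_m/4$, and the two squared masses are $4M^2(1\pm4\eps)$.

\subsection{The four-derivative term of the dual photon}

We can now compare with Ref.~\cite{ZD}. Expand the two parts of the potential~\eqref{eq:L} separately to second order in the dual photon fluctuation, at $\eps=0$. In units of $\kappa M^2$, the monopoles give
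\be
 2\sum_{j<N}p_j(\sigma_j-\sigma_{j+1})^2=2\,\sigma^T\Delta\sigma .
\ee
The total is $\sigma^T\Delta^2\sigma$, so the bions give
\be
 \sum_{j=1}^{N-2}p_jp_{j+1}(\sigma_j-2\sigma_{j+1}+\sigma_{j+2})^2=\sigma^T\Delta(\Delta-2)\sigma .
\ee
These are the lattice forms of the terms $\tilde c\,g\,(\partial_y\sigma)^2$ and $g^2(\partial_y^2\sigma)^2$ of Ref.~\cite{ZD}. On the mode $v_l$ they contribute
\be
 \frac{M_l^2}{M^2}=\underbrace{2l(l+1)}_{\text{monopoles}}+\underbrace{(l-1)l(l+1)(l+2)}_{\text{bions}} .
\ee
The ratio of the second term to the first is $0,2,5,9,\dots$ for $l=1,2,3,4,\dots$, independently of $\tilde c$.

In Ref.~\cite{ZD} the bion term was neglected because of the explicit factor $\tilde c$ in the monopole term. However, $g$ is itself proportional to $\tilde c$, so both terms scale as $\tilde c^2$. The two-derivative action gives $M_l=M\sqrt{2l(l+1)}$. This is correct for $l=1$ and too small for every other mode, and it grows as $l$ where the true spectrum grows as $l^2$.

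\section{Emergent geometry at large $N$}

Assign to color $j$ the coordinate $x_j=(N+1-2j)/N$, so that $x\to1-2y$ in the continuum. The operator $\Delta$ acts as
\be
 (\Delta\varphi)_j=p_j(\varphi_j-\varphi_{j+1})+p_{j-1}(\varphi_j-\varphi_{j-1}),
\ee
with $p_j=\frac{N^2}{4}[1-(x_j-\frac1N)^2]$ and $p_{j-1}=\frac{N^2}{4}[1-(x_j+\frac1N)^2]$. This formula also holds at $j=1$ and $j=N$, since $p_0=p_N=0$. No boundary condition has to be imposed by hand. For a fixed polynomial $\varphi(x)$, Taylor expansion gives
\be
 \Delta\varphi=-\partial_x\left[(1-x^2)\,\partial_x\varphi\right]+O(N^{-2}),
\ee
uniformly up to the endpoints. With $x=\cos\vartheta$, the leading term is $-\nabla^2_{S^2}$ on axisymmetric functions, for the metric
\be
 ds^2=\frac{dx^2}{1-x^2}+(1-x^2)\,d\phi^2=d\vartheta^2+\sin^2\vartheta\,d\phi^2 .
\ee
The sum over colors becomes $\frac N2\int dx=\frac N{4\pi}\int d\Omega$. Setting $\Phi=(\kappa N/4\pi)^{1/2}X$, the quadratic part of Eq.~\eqref{eq:exact} becomes Eq.~\eqref{eq:sphere}, with the constant mode removed. For modes of fixed $l$ we have $\alpha_j\cdot X\sim\kappa^{-1/2}N^{-3/2}\,\partial_x\Phi$, so each additional field in a vertex costs a factor $N^{-3/2}$.

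The profile $g(y)\propto1-x^2$ now has a simple meaning: it is the squared radius of a circle of latitude. Its zeros, which produce the curvature singularities of Ref.~\cite{ZD}, are the poles. We stress that only axisymmetric harmonics are light fields. The emergent space is the orbit space $S^2/U(1)$, with the measure and Laplacian it inherits from the sphere.

\subsection{Propagation in the emergent direction}

The geometry can be read off from a correlation function, which also makes the continuum limit precise. Since the masses are the eigenvalues of $M\Delta$, the sum of $3$d Yukawa propagators is a heat kernel. At $\eps=0$ the tree-level propagator is
\be
 \langle\sigma_j(r)\sigma_{j'}(0)\rangle_c=\frac1{8\pi\kappa r}\sum_{l=1}^{N-1}v_l(j)\,v_l(j')\,e^{-Mr\,l(l+1)},
 \label{eq:prop}
\ee
and the propagator of $b$ is the same.

To take the limit we need two facts about $v_l$. First, $\Delta$ does not raise the degree of a polynomial in $x$, and it multiplies the leading coefficient of one of degree $l$ by $l(l+1)$. So $v_l$ is the orthonormal polynomial of degree $l$ on the uniform grid $\{x_j\}$, the discrete Chebyshev polynomial. The moments of the grid converge to those of $dx/2$, and therefore $\sqrt N\,v_l\to\sqrt{2l+1}\,P_l(x)$ uniformly at fixed $l$, where $P_l$ is the Legendre polynomial.

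Second, let $T_{lk}$, $|k|\le l$, be an orthonormal basis of the spin-$l$ matrices with $T_{l0}=\operatorname{diag}v_l$. The sum $\sum_kT_{lk}T_{lk}^\dagger$ commutes with all $J_a$, so it is $(2l+1)/N$ times the identity. This gives $Nv_l(j)^2\le2l+1$ for all $N$, $l$ and $j$.

Dominated convergence now applies to Eq.~\eqref{eq:prop}. At fixed $t=Mr>0$, with $x_j\to\cos\vartheta$ and $x_{j'}\to\cos\vartheta'$,
\begin{align}
 2\kappa Nr\,\langle\sigma_j(r)\sigma_{j'}(0)\rangle_c\ \longrightarrow\ &\sum_{l\ge1}\frac{2l+1}{4\pi}P_l(\cos\vartheta)P_l(\cos\vartheta')\,e^{-tl(l+1)}\nonumber\\
 &=\int_0^{2\pi}\frac{d\phi}{2\pi}\,H_t(\vartheta,\phi;\vartheta',0)-\frac1{4\pi},
 \label{eq:heat}
\end{align}
where $H_t$ is the heat kernel of the unit sphere. The limit is smooth in both points, including at the poles. A disturbance spreads over an angle of order $\sqrt{Mr}$ at distance $r$, which is the diffusive behavior of a $z=2$ theory.

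The KK monopole does not alter this limit for $\tilde c\ge24$. By Section~\ref{sec:KK} it changes the mass-squared matrix by $O(M^2N^4|\eps|)$ in norm and keeps it above $2M^2$. The function $e^{-t\sqrt{\lambda}}$ is Lipschitz for $\lambda\ge2$, and hence also as a function of symmetric matrices in the Hilbert-Schmidt norm. The left side of Eq.~\eqref{eq:heat} therefore changes by at most a power of $N$ times $|\eps|$.

\section{Confining strings}

Wilson loops in $\R^3$ still obey an area law in the broken phase. A quark of weight $\nu=\sum_{j<N}n_j\omega_j$ sources a kink across which $\sigma$ changes by $2\pi\nu$. Its tension is the infimum of $\kappa\int dx\,[\,|dX/dx|^2+M^2(\U-\U_*)]$, where $\U_*$ is the vacuum value. Optimizing over the parametrization of the path and using Eq.~\eqref{eq:units} gives
\be
 T(\nu)=\frac{m\,m_W}{2\pi}\,\inf\int_{X_*}^{X_*+2\pi i\nu}\sqrt{\U-\U_*}\;|dX| .
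 \label{eq:T}
\ee

It is useful to solve a slightly more general problem. Let $Y_j=\alpha_j\cdot(X-X_*)$, choose nonzero complex numbers $q_1,\dots,q_{N-1}$, and define
\be
 W_q=\sum_{j<N}q_j\left(e^{Y_j}-Y_j\right),\qquad f_j=q_j\left(e^{Y_j}-1\right),\qquad
 \|f\|^2=\sum_{j=1}^N|f_j-f_{j-1}|^2,
\ee
with $f_0=f_N=0$. Then $\|f\|^2=|\partial W_q/\partial X|^2=f^\dagger Cf$, where $C$ is the Cartan matrix. Let $d_q(\nu)$ be the infimum of $\int\|f\|\,|dX|$ over paths from $Y=0$ to $Y=2\pi i\,n$. At $\eps=0$, the infimum in Eq.~\eqref{eq:T} is $d_q(\nu)$ with $q_j=p_j$.

Suppose that $D$ is a real diagonal matrix with $\|Df\|\le\|f\|$ for all $f$. The function $\sum_jD_jq_j(e^{Y_j}-Y_j)$ has a gradient of norm $\|Df\|$. Integrating it along the path gives
\be
 d_q(\nu)\ge2\pi\Big|\sum_jD_jn_jq_j\Big| .
 \label{eq:bogo}
\ee
The choice $D=1$ is the Bogomolny bound.

\subsection{BPS strings and Casimir scaling}

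We now show that the Bogomolny bound is saturated for the fundamental weights,
\be
 d_q(\omega_k)=2\pi|q_k| .
 \label{eq:sat}
\ee
The idea is to deform the kinetic term until the fields decouple, following the vanishing cycle method of Refs.~\cite{CV,HIV}. Some care is needed because $W_q$ has infinitely many critical points, namely all $Y\in2\pi i\,\mathbb Z^{N-1}$.

An overall phase of the $q_j$ does not affect $d_q$, so we set $q_k=i|q_k|$. Assume at first that the numbers $\re q_j$, $j\ne k$, are linearly independent over $\mathbb Q$. Then the only critical points with $\im W_q=\im W_q(0)$ are $Y=2\pi i\,n\,e_k$, $n\in\mathbb Z$, where $W_q=W_q(0)+2\pi n|q_k|$. Consider the flows
\be
 \dot Y=G_\tau\bar f,\qquad G_\tau=(1-\tau)\,\mathbf 1+\tau C,\qquad 0\le\tau\le1 .
 \label{eq:flow}
\ee
Each is a gradient flow of $\re W_q$. Since $\dot W_q=f^\dagger G_\tau f\ge0$, it conserves $\im W_q$. At $\tau=1$ we have $\|f\|\,|\dot X|=\dot W_q$, so a trajectory from $0$ to $2\pi ie_k$ would prove Eq.~\eqref{eq:sat}.

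\paragraph{Trajectories do not escape.} The set where all $|e^{Y_j}-1|<1/2$ consists of bounded neighborhoods of the critical points, separated by a fixed positive distance. Outside them $f^\dagger G_\tau f$ is bounded below by a positive constant. A trajectory on which $\re W_q$ stays bounded therefore has finite length outside these neighborhoods, and it visits only finitely many of them. So it is bounded and converges to a critical point.

\paragraph{Vanishing cycles.} Let $\Sigma$ be the level set $W_q=W_q(0)+\pi|q_k|$. It contains no critical point, so it is a manifold of real dimension $2N-4$. Every critical point is nondegenerate, with stable and unstable manifolds of dimension $N-1$. The trajectories leaving $Y=0$ are thus labeled by a sphere $S^{N-2}$. All of them reach $\Sigma$, since otherwise one would converge to a critical point with $0<W_q-W_q(0)\le\pi|q_k|$, and there is none.

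This defines a map $A_\tau:S^{N-2}\to\Sigma$. It is continuous in $\tau$, because the local unstable manifold is and because $\re W_q$ increases strictly at the crossing. In the same way, the trajectories arriving at $2\pi ie_k$ define maps $B_\tau:S^{N-2}\to\Sigma$. The mod $2$ intersection number of $A_\tau$ and $B_\tau$ is a homotopy invariant~\cite{GP}, so we may compute it at $\tau=0$.

\paragraph{The decoupled flow.} At $\tau=0$ each $Y_j$ evolves separately, and the real part of its own term in $W_q$ is nondecreasing. For $j\ne k$ the endpoints agree, so $Y_j\equiv0$. For $Y_k=a+is$, conservation of $\im W_q$ and the flow equation give
\be
 \cos s=(1+a)e^{-a},\qquad \dot s=-|q_k|\,a .
\ee
Two trajectories leave the origin. On the one with $a>0$, $s$ stays in $(-\pi/2,0)$. On the other, $a$ is the unique negative root of the first equation, and $s$ increases from $0$ to $2\pi$. So $A_0$ and $B_0$ meet at exactly one point.

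At that point the tangent space of $\Sigma$ is the sum of the $Y_j$-planes with $j\ne k$. In each plane $A_0$ is tangent to the unstable line and $B_0$ to the stable line, so the intersection is transverse. The intersection number is $1$, hence $A_1$ and $B_1$ also meet, which is the trajectory we wanted. (For $N=2$ the decoupled solution is already the answer.)

\medskip
It remains to remove the assumption on $\re q_j$. Approximate $q$ by parameters $q'$ that satisfy it. The corresponding vectors are related by $f_j=(q_j/q_j')f_j'$, so $\|f\|\le(1+o(1))\|f'\|$ uniformly in $Y$ as $q'\to q$. Hence $d_q(\omega_k)\le2\pi|q_k|$, and Eq.~\eqref{eq:sat} holds for all $q$.

For a dominant weight, where all $n_j\ge0$, we can place these kinks one after another. Together with Eq.~\eqref{eq:bogo} this gives
\be
 2\pi\Big|\sum_jn_jq_j\Big|\le d_q(\nu)\le2\pi\sum_jn_j|q_j| .
 \label{eq:dom}
\ee
For $q_j=p_j$ both sides equal $4\pi\rho\cdot\nu$, and Eq.~\eqref{eq:casimir} follows. The infimum may be attained by one kink or approached by a chain of widely separated ones. The tension is the same in either case.

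\subsection{The lightest string}

The Bogomolny bound is weak for weights that are not dominant, and it can even vanish. Other choices of $D$ in Eq.~\eqref{eq:bogo} fill this gap. Let $q_j=p_j(1+u_j)$ with $|u_j|\le\gamma<1$. We claim that
\be
 d_q(\nu)\ge2\pi(N-1)(1-\gamma)\qquad\text{for every weight }\nu\ne0 .
 \label{eq:lightest}
\ee
For $N=2$ this follows from $D=1$, so let $N\ge3$.

Suppose first that $n_1=0$, and let $j\ge2$ be the first index with $n_j\neq0$. Take $D_i=t$ for $i\le j$ and $D_i=0$ for $i>j$, where
\be
 t^2=\frac{N}{(j+1)(N-j)}\le1 .
\ee
Split $\|f\|^2=E_1+E_2$ into the first $j$ and the last $N-j$ terms. The Cauchy-Schwarz inequality gives $E_1\ge|f_j|^2/j$ and $E_2\ge|f_j|^2/(N-j)$. Since $\|Df\|^2=t^2(E_1+|f_j|^2)$,
\be
 \|f\|^2-\|Df\|^2\ge|f_j|^2\left(\frac{1-t^2}{j}+\frac1{N-j}-t^2\right)=0 .
\ee
So $D$ is allowed, and $d_q(\nu)\ge2\pi tp_j(1-\gamma)$. The quantity $t^2p_j^2=Nj^2(N-j)/(j+1)$ is log-concave in $j$, so it is smallest at an endpoint of $2\le j\le N-1$. The endpoint values are $4N(N-2)/3$ and $(N-1)^2$, both at least $(N-1)^2$. The case $n_{N-1}=0$ follows by reflection.

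If $n_1$ and $n_{N-1}$ are both nonzero, take $D_1=\operatorname{sgn}(n_1)/\sqrt3$ and $D_{N-1}=\operatorname{sgn}(n_{N-1})/\sqrt3$, with all other entries zero. Then $\|Df\|^2\le|f_1|^2+|f_{N-1}|^2\le\|f\|^2$. The resulting bound is Eq.~\eqref{eq:lightest} with an extra factor $2/\sqrt3$. This proves the claim.

At $\eps=0$ the area law of the fundamental Wilson loop is therefore governed by
\be
 T_1=(N-1)\,m\,m_W .
 \label{eq:T1}
\ee
No other color component of the quark has a smaller tension, and neither has any weight reached from it by W-boson screening.

\subsection{Strings at nonzero $\eps$}

Finally we restore the KK monopole. Fix a dominant weight $\nu\neq0$, put $P=2\rho\cdot\nu$, and assume that
\be
 \eta\equiv2|\eps|\,e^{720P/\sqrt N}\ll1 .
\ee
We have made no attempt to optimize the constant. For $\nu=\omega_k$ the condition holds as $N\to\infty$ with $\tilde c\ge24$ and $k=o(\sqrt N)$. It also holds for all $k$ at fixed $N$ and large $c_m$. Let $\mathcal D$ be the region $|w|\le\eta$. On $\mathcal D$ we have
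\be
 \U-\U_*=(1+O(\eta))\,|F-F_*|^2 ,
 \label{eq:compare}
\ee
with an absolute implied constant. Inside $\mathcal B$ this is Taylor's theorem with Eq.~\eqref{eq:Rpp}. Outside $\mathcal B$ we have $|F|^2\ge N/400$, so Eqs.~\eqref{eq:R} and \eqref{eq:star} show that $R$, $\U_*$ and $|F||F_*|$ are all $O(\eta)|F|^2$. Moreover $|F-F_*|=\|f\|$ for the parameters $q_j=p_j(1+u_j^*)$, to which the previous two subsections apply with $\gamma=9.5|\eps|$.

Now consider any path that starts at the vacuum and has $\int\|f\||dX|\le4\pi P$. Inside $\mathcal B$ it has $|w|\le1.2|\eps|$. Outside $\mathcal B$ it has $\|f\|\ge\sqrt N/40$, so it covers a distance of at most $160\pi P/\sqrt N$ there. Since $|d\ln|w||\le\sqrt2\,|dX|$ and $160\sqrt2\,\pi<720$, the path stays in $\mathcal D$.

The nearly minimal paths of Eq.~\eqref{eq:dom} therefore lie in $\mathcal D$. Any path that reaches the boundary of $\mathcal D$ has already cost about twice as much as they do. Combining Eqs.~\eqref{eq:T}, \eqref{eq:dom} and \eqref{eq:compare}, we obtain
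\be
 T(\nu)=2m\,m_W\,\rho\cdot\nu\,\big(1+O(\eta)\big).
\ee
The same argument with $P=N-1$ shows that Eq.~\eqref{eq:T1} remains the smallest tension, within a relative error $O(\eta)$. If the vacuum is only metastable, these statements refer to the infimum over paths in $\mathcal D$.

\section{Summary}

In the center-broken phase of mass-deformed SYM, one of the $N$ monopole-instantons is exponentially suppressed. The remaining monopole potential can then be absorbed into a linear superpotential, which restores supersymmetry at leading semiclassical order. The light fields form multiplets of mass $S_0m\,l(l+1)$, and their mass operator is the fuzzy sphere Laplacian. The transition thus changes the emergent space from a flat circle to the axisymmetric sector of a round sphere. On the sphere the Lifshitz exponent is $z=2$, as in the massless theory, and the curvature singularities of the two-derivative description are absent.

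The same superpotential determines the string tensions of all dominant weights. The ratio $T(\omega_k)/T(\omega_1)=k(N-k)/(N-1)$ is the Casimir law. Lattice studies find this law to hold approximately for spatial strings in hot Yang-Mills theory~\cite{LT,KAM}, whose deconfined phase is conjectured to be continuously connected to the one studied here~\cite{PSU1}.

Two questions remain open. First, we have proved that $\omega_k$ gives the lightest string of its $N$-ality only for $k=1$ and, by reflection, $k=N-1$. For other $k$, the Casimir value is the tension of the $\omega_k$ string and an upper bound on the tension after screening. Second, we have not computed the corrections in $1/S_0$. They are expected to break the restored supersymmetry, and they are much larger than the effects of $\eps$. On the flat circle the one-loop kinetic term produces an anomalous dimension~\cite{CP}. Its counterpart on the sphere is needed to follow the spectrum into the regime $\ln N\gtrsim S_0$.

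\begin{thebibliography}{99}

\bibitem{EK} T.~Eguchi and H.~Kawai, Reduction of dynamical degrees of freedom in the large-$N$ gauge theory, {\em Phys. Rev. Lett.} 48 (1982) 1063.

\bibitem{ACG} N.~Arkani-Hamed, A.~G. Cohen and H.~Georgi, (De)constructing dimensions, {\em Phys. Rev. Lett.} 86 (2001) 4757.

\bibitem{AD} R.~P. Andrews and N.~Dorey, Spherical deconstruction, {\em Phys. Lett. B} 631 (2005) 74.

\bibitem{DHK} N.~M. Davies, T.~J. Hollowood and V.~V. Khoze, Monopoles, affine algebras and the gluino condensate, {\em J. Math. Phys.} 44 (2003) 3640.

\bibitem{Unsal} M.~\"Unsal, Magnetic bion condensation: A new mechanism of confinement and mass gap in four dimensions, arXiv:0709.3269.

\bibitem{UY} M.~\"Unsal and L.~G. Yaffe, Center-stabilized Yang-Mills theory: Confinement and large $N$ volume independence, arXiv:0803.0344.

\bibitem{CP} A.~Cherman and E.~Poppitz, Emergent dimensions and branes from large-$N$ confinement, arXiv:1606.01902.

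\bibitem{Bilisco} P.~Bilisco, R.~T. D'Agnolo, A.~Platschorre and P.~Sesma, Deconfinement on $\mathbb Z_F$ and axion domain walls, arXiv:2610.27072.

\bibitem{PSU1} E.~Poppitz, T.~Sch\"afer and M.~\"Unsal, Continuity, deconfinement, and (super) Yang-Mills theory, arXiv:1205.0290.

\bibitem{PSU2} E.~Poppitz, T.~Sch\"afer and M.~\"Unsal, Universal mechanism of (semi-classical) deconfinement and $\theta$-dependence for all simple groups, arXiv:1212.1238.

\bibitem{APT} M.~M. Anber, E.~Poppitz and B.~Teeple, Deconfinement and continuity between thermal and (super) Yang-Mills theory for all gauge groups, arXiv:1406.1199.

\bibitem{Chen} S.~Chen, K.~Fukushima, H.~Nishimura and Y.~Tanizaki, Deconfinement and $\mathcal{CP}$-breaking at $\theta=\pi$ in Yang-Mills theories and a novel phase for $SU(2)$, arXiv:2006.01487.

\bibitem{ZD} B.~Zhang and A.~Dhumuntarao, On emergent directions in weakly coupled, large $N_c$ $\mathcal N=1$ SYM, arXiv:2411.13436.

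\bibitem{BPW} M.~W. Bub, E.~Poppitz and S.~S.~Y. Wong, Confinement on $\R^3\times\mathbb S^1$ and double-string collapse, arXiv:2010.04330.

\bibitem{PS} E.~Poppitz and M.~E. Shalchian T., String tensions in deformed Yang-Mills theory, arXiv:1708.08821.

\bibitem{Kostant} B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, {\em Amer. J. Math.} 81 (1959) 973.

\bibitem{WB} D.~Wilkinson and F.~A. Bais, Exact $SU(N)$ monopole solutions with spherical symmetry, {\em Phys. Rev. D} 19 (1979) 2410.

\bibitem{Hoppe} J.~Hoppe, Quantum theory of a massless relativistic surface and a two-dimensional bound state problem, Ph.D. thesis, MIT (1982).

\bibitem{Madore} J.~Madore, The fuzzy sphere, {\em Class. Quant. Grav.} 9 (1992) 69.

\bibitem{HSZ} A.~Hanany, M.~J. Strassler and A.~Zaffaroni, Confinement and strings in MQCD, {\em Nucl. Phys. B} 513 (1998) 87.

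\bibitem{Strassler} M.~J. Strassler, Confining phase of three dimensional supersymmetric quantum electrodynamics, arXiv:hep-th/9912142.

\bibitem{CV} S.~Cecotti and C.~Vafa, On classification of $N=2$ supersymmetric theories, {\em Commun. Math. Phys.} 158 (1993) 569.

\bibitem{HIV} K.~Hori, A.~Iqbal and C.~Vafa, D-branes and mirror symmetry, arXiv:hep-th/0005247.

\bibitem{HV} K.~Hori and C.~Vafa, Mirror symmetry, arXiv:hep-th/0002222.

\bibitem{AP} M.~M. Anber and V.~Pellizzani, On the representation (in)dependence of $k$-strings in pure Yang-Mills theory via supersymmetry, arXiv:1710.06509.

\bibitem{GP} V.~Guillemin and A.~Pollack, {\em Differential Topology}, Prentice-Hall (1974), Chapter 2.

\bibitem{LT} B.~Lucini and M.~Teper, Confining strings in $SU(N)$ gauge theories, arXiv:hep-lat/0107007.

\bibitem{KAM} C.~P. Korthals Altes and H.~B. Meyer, Hot QCD, $k$-strings and the adjoint monopole gas model, arXiv:hep-ph/0509018.

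\end{thebibliography}

\end{document}
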